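# Exact rates of adaptive approximation for elliptic boundary value problems on rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of optimal adaptive piecewise polynomial approximation for the Dirichlet problem on a given, possibly fractal, domain. It is the summability exponent of one sequence, formed from the local flatness of the boundary and the size of the torsion function. The formula covers all rates in the plane and all rates below $2/(d-2)$ in dimension $d\ge3$. It rests on a necessary and sufficient condition for Besov regularity in the adaptivity scale. On the von Koch snowflake the optimal exponent in the energy norm is $1/2$ for every polynomial degree.

**Keywords:** Besov regularity, adaptive approximation, regularity for elliptic PDEs, flatness numbers, fractal boundaries.

**AMS Subject Classification:** Primary 35B65; Secondary 41A25, 46E35, 65N30.

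## 1 Introduction

Adaptive discretizations are designed for solutions with singularities, and for elliptic problems with smooth data these singularities come from the boundary. Regularity theory supplies rates that are guaranteed on whole classes of domains. It says much less about the rate that is possible on one given domain. We address the following

**Question:** *Which property of a domain decides how fast the solutions on it can be approximated adaptively?*

Our model problem is
$$Lu:=-\nabla\cdot(A\nabla u)=f\ \text{ in }D,\qquad u\in H^1_0(D),\tag{1.1}$$
with smooth coefficients on a bounded domain $D\subset\mathbb R^d$, $d\geq2$. The benchmark is the smallest energy error $\mathcal E_N(u)$ attainable with polynomials of degree $m$ on $N$ shape-regular cells. The order $N^{-\alpha}$ is tied to the adaptivity scale
$$B^{1+d\alpha}_{\tau,\tau}(D),\qquad \frac1\tau=\alpha+\frac12 .\tag{1.2}$$
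Hansen, Scharf and Schneider [HSS] divide the search for $\alpha$ into three steps, which we use to review earlier work.

**Step 1: Regularity.** On Lipschitz domains, the Poisson equation with smooth data has solutions in $H^{3/2}$ [JK95], and this is optimal even for $C^1$ domains [Co]. On polyhedra there are shift theorems in Kondratiev spaces [MR]. Weighted estimates on domains with Ahlfors regular boundary were obtained recently in [BMP].

**Step 2: Embedding.** Dahlke and DeVore [DD] combined Sobolev and weighted estimates. On Lipschitz domains this gives (1.2) for $\alpha<\frac1{2(d-1)}$, and Cioica-Licht and Weimar [CW] showed that the result is sharp for a particular $C^1$ domain. For polyhedra the relevant embeddings are those of [Ha, HSS].

**Step 3: Approximation.** Besov regularity yields convergence rates for finite elements, see [BS, GM].

This chain of arguments gives sufficient conditions only. We replace it by equivalences. For a dyadic cube $Q$ of side $\ell(Q)$, let $\beta_Q$ be the relative volume by which $D$ differs near $Q$ from one side of a nonsingular algebraic hypersurface of degree $m$. Let $w_Q$ be the local mean of the torsion function $w$, the solution of (1.1) with $f=1$. Put
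$$\xi_Q=\ell(Q)^{d/2-1}\beta_Qw_Q,\qquad \bar\alpha=\sup\Big\{\frac1\tau-\frac12:\ (\xi_Q)\in\ell_\tau\Big\}.\tag{1.3}$$
Let $\alpha^*$ be the supremum of all $\alpha$ such that $\mathcal E_N(u)=O(N^{-\alpha})$ for every smooth $f$. Our main result, Theorem 5.1, states that on every bounded NTA domain
$$\min\Big\{\alpha^*,\frac md,\frac2{d-2}\Big\}=\min\Big\{\bar\alpha,\frac md,\frac2{d-2}\Big\}.\tag{1.4}$$
This class includes all Lipschitz domains and many domains with fractal boundary. The number $m/d$ is the order for smooth functions. The last entry plays no role if $d=2$, or if $d=3$ and $m\le6$. No derivatives of $w$ occur in (1.3), so energy estimates and barriers can be used to evaluate it.

The proof goes through Theorem 4.5. For $0<\alpha<\min\{\frac md,\frac2{d-2}\}$, it shows that all solutions with smooth data belong to (1.2) if, and only if, $(\xi_Q)\in\ell_\tau$. The bound $2/(d-2)$ cannot be raised. To our knowledge no such criterion was available in the adaptivity scale, even for Lipschitz domains.

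The criterion interpolates between the two weights compared in [HSS]. If $\beta_Q\sim1$ along the whole boundary, it has the form of the weighted term in the refined localization norm. On a polyhedron $\beta_Q$ vanishes away from the edges, and the Kondratiev weight appears.

Flatness numbers originate with Jones [Jo], and polynomial versions occur in [Pr]. The closest results outside approximation theory are the multiplier conditions on the boundary of Maz'ya and Shaposhnikova [MS], the description of planar domains whose Riemann map and its inverse lie in $W^{s+1,p}$ with $sp>2$ [APS], and Azzam's estimates of Green's function by Jones numbers [Az]. The observation that roughness of the boundary obstructs smoothness of functions with zero trace goes back to Filonov and Costabel, see [Co]. Theorem 4.2 makes it quantitative.

Section 2 contains the definitions. In Section 3 we compare a solution on $D$ with a solution on a smooth model domain. Section 4 characterizes Besov regularity, and Section 5 proves (1.4) and draws consequences.

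## 2 Domains and function spaces

Throughout, $m\in\mathbb N$ is fixed and $\rho(x)=\operatorname{dist}(x,\partial D)$. The matrix $A$ is real, symmetric and uniformly positive definite, and it is bounded on $\mathbb R^d$ together with all its derivatives. Functions in $H^1_0(D)$ are extended by zero. We write $\mathcal P_k$ for the polynomials of degree at most $k$, $\operatorname{av}_B$ for the mean over $B$, and $\sigma_\tau=d(1/\tau-1)_+$.

### 2.1 Domains and flatness numbers

**Definition 2.1.** We call $D$ *thick* if there is $c>0$ such that, for $z\in\partial D$ and $0<r\le1$, both $B(z,r)\cap D$ and $B(z,r)\setminus D$ contain a ball of radius $cr$.

A thick domain is an *NTA domain* if there is $C$ such that any $x,y\in D$ are joined in $D$ by a curve of length at most $C|x-y|$ with the following property: for each point $z$ of the curve, the shorter of the two subarcs has length at most $C\rho(z)$.

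Lipschitz domains and quasidiscs, such as the von Koch snowflake, are NTA domains [JK82]. From now on $D$ is thick. Poincaré's inequality then gives
$$\int_B|u|\lesssim r\int_{D\cap B}|\nabla u|,\qquad u\in H^1_0(D),\tag{2.1}$$
for balls $B$ of radius $r\lesssim1$ with $\frac34\overline B\not\subset D$. By the maximum principle and the boundary Hölder estimate [GT, Ch. 8], there is $\gamma>0$ such that solutions of (1.1) satisfy
$$|u|\le\|f|L_\infty(D)\|\,w,\qquad 0\le w\lesssim\rho^\gamma .\tag{2.2}$$

Let $\mathcal Q_j$ consist of the dyadic cubes $Q$ of side $2^{-j}$ with $2Q\cap D\ne\emptyset$, and let $\mathcal Q=\bigcup_{j\ge0}\mathcal Q_j$. Let $B_Q$ be the open ball concentric with $Q$ of radius $1000\operatorname{diam}Q$. Then $D\cap B_Q$ contains a ball of radius $\sim\ell(Q)$.

The set $\mathcal B$ of *boundary cubes* consists of those $Q\in\mathcal Q$ for which $B_Q$ meets $\partial D$. Ancestors in $\mathcal Q$ of boundary cubes are boundary cubes. The maximal cubes of $\mathcal Q\setminus\mathcal B$ form a Whitney decomposition $\mathcal W$ of $D$. We put
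$$u_Q=\frac1{|B_Q|}\int_{D\cap B_Q}|u|,\qquad E_Q(u)=\min_{P\in\mathcal P_m}(u-P)_Q .$$

**Definition 2.2.** A polynomial $\Phi\in\mathcal P_m$ is *admissible* on a ball $B$ if there is $\omega\in\mathbb R^d$ with $|\nabla\Phi-\omega|\le|\omega|/10$ on $B$. The *flatness number* of $Q\in\mathcal Q$ is
$$\beta_Q=\min\Big\{\frac{|B_Q\cap(D\,\triangle\,\{\Phi>0\})|}{|B_Q|}:\ \Phi\text{ admissible on }B_Q\Big\}.$$

The minimum exists because the admissible polynomials of norm one form a compact set, on which the quotient is continuous. Constants are admissible, so $\beta_Q=0$ for $Q\notin\mathcal B$.

### 2.2 Besov spaces

For $0<\tau<\infty$ and a sequence indexed by dyadic cubes of side at most one, let
$$\|\lambda|b^s_\tau\|=\Big(\sum_Q\ell(Q)^{d-s\tau}|\lambda_Q|^\tau\Big)^{1/\tau}.$$
We use the atomic decomposition theorem [Tr, Section 1.5] in the following form. Let $s>\sigma_\tau$ and let $K>s$ be an integer. Then $g\in B^s_{\tau,\tau}(\mathbb R^d)$ if, and only if, $g=\sum_Q\lambda_Q\psi_Q$ with $\lambda\in b^s_\tau$, $\operatorname{supp}\psi_Q\subset3Q$ and $|\nabla^k\psi_Q|\le\ell(Q)^{-k}$ for $0\le k\le K$. The infimum of $\|\lambda|b^s_\tau\|$ is an equivalent quasi-norm.

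The spaces $B^s_{\tau,\tau}(D)$ are defined by restriction. In the scale (1.2) we have $d/\tau-s=d/2-1$, and therefore
$$\|(\beta_Qw_Q)|b^s_\tau\|=\|\xi|\ell_\tau\|.$$

**Lemma 2.3.** Let $1\le p<\infty$, $\delta\ge0$ and $\delta+d(\frac1\tau-\frac1p)_+<s<k+1$. Fix $C_0\ge1$, and let $I_i(Q)$ be the set of dyadic cubes $R$ of side $2^{-i}$ with $3R\cap C_0B_Q\neq\emptyset$. Suppose that for $Q\in\mathcal Q_j$
$$|a_Q|\lesssim\sum_{0\le i\le j}2^{-(j-i)(k+1)}\sum_{R\in I_i(Q)}|\lambda_R|+\sum_{i>j}2^{(i-j)\delta}\Big(2^{-(i-j)d}\sum_{R\in I_i(Q)}|\lambda_R|^p\Big)^{1/p}.$$
Then $\|a|b^s_\tau\|\lesssim\|\lambda|b^s_\tau\|$.

*Proof.* Put $\Lambda_i=(2^{-id}\sum_{\ell(R)=2^{-i}}|\lambda_R|^\tau)^{1/\tau}$, and apply the quasi-norm $(2^{-jd}\sum_{Q\in\mathcal Q_j}|\cdot|^\tau)^{1/\tau}$ to the $i$-th term.

For $i\le j$ we have $\#I_i(Q)\lesssim1$, and each $R$ occurs for $O(2^{(j-i)d})$ cubes $Q$. This gives $C2^{-(j-i)(k+1)}\Lambda_i$.

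For $i>j$ we have $\#I_i(Q)\lesssim2^{(i-j)d}$, and each $R$ occurs boundedly often. The embedding $\ell_\tau\hookrightarrow\ell_p$ if $\tau\le p$, and Hölder's inequality otherwise, give $C2^{(i-j)(\delta+d(1/\tau-1/p)_+)}\Lambda_i$.

After multiplication by $2^{js}$, both bounds are at most $C2^{-\varepsilon|i-j|}2^{is}\Lambda_i$ for some $\varepsilon>0$. Summation finishes the proof. ∎

For functions on $\mathbb R^d$ we write
$$\|g\|_{Q,p}=\big(\operatorname{av}_{B_Q}(|g|^p+\ell(Q)^p|\nabla g|^p)\big)^{1/p},\qquad \operatorname{osc}^{k,p}_Q(g)=\min_{P\in\mathcal P_k}\|g-P\|_{Q,p}.$$
Estimates of the next type are familiar, see [DS, Sh, JK95]. We prove the versions that we need.

**Proposition 2.4.**

(i) If $s>\sigma_\tau$, then $\|u|B^s_{\tau,\tau}(D)\|\lesssim\|u|L_1(D)\|+\|(E_Q(u))|b^s_\tau\|$.

(ii) If $p\in\{1,2\}$ and $1+d(\frac1\tau-\frac1p)_+<s<k+1$, then $\|(\operatorname{osc}_Q^{k,p}(g))|b^s_\tau\|\lesssim\|g|B^s_{\tau,\tau}(\mathbb R^d)\|$.

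(iii) Let $D$ be an NTA domain, $\sigma_\tau<s<m+1$ and $u\in C^{m+1}(D)\cap L_1(D)$. For $W\in\mathcal W$ put $\lambda_W=\ell(W)^{m+1}\sup_W|\nabla^{m+1}u|$. If $\lambda\in b^s_\tau$, then $u\in B^s_{\tau,\tau}(D)$.

*Proof.* **Step 1:** Let $P_Q$ realize $E_Q(u)$. Choose smooth $\varphi_Q\ge0$ supported in $2Q$, with $|\nabla^k\varphi_Q|\lesssim\ell(Q)^{-k}$ and $\sum_{Q\in\mathcal Q_j}\varphi_Q=1$ on $D$. The functions $S_j=\sum_{Q\in\mathcal Q_j}\varphi_QP_Q$ converge to $u$ in $L_1(D)$, by continuity of translations in $L_1$. On $D$,
$$S_{j+1}-S_j=\sum_{Q'\in\mathcal Q_{j+1}}\sum_{Q\in\mathcal Q_j}\varphi_{Q'}\varphi_Q(P_{Q'}-P_Q).$$
For a nonzero term we have $B_{Q'}\subset B_Q$. Since $D\cap B_{Q'}$ contains a ball of comparable size, $|P_{Q'}-P_Q|\lesssim E_{Q'}(u)+E_Q(u)$ on $B_{Q'}$. Thus $S_0$ and the right-hand sides form an atomic series whose sum extends $u$. This proves (i).

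**Step 2:** Take an atomic decomposition of $g$ with $K=k+1$. It converges locally in $W^1_p$. On $B_Q$, approximate the atoms of side at least $\ell(Q)$ by their Taylor polynomials, and the other atoms by zero. Lemma 2.3 with $\delta=1$ gives (ii).

**Step 3:** Fix $Q$ and $y\in D\cap B_Q$ with $\rho(y)\gtrsim\ell(Q)$. Join $x\in D\cap B_Q$ to $y$ by a curve $\Gamma$ as in Definition 2.1. The arc from $x$ to any $z\in\Gamma$ has length $\lesssim\min\{\rho(z),\ell(Q)\}$. Let $T_zu$ be the Taylor polynomial of degree $m$ at $z$. Differentiating $T_zu(x)$ with respect to $z$, we get
$$|u(x)-T_yu(x)|\lesssim\int_\Gamma|x-z|^m|\nabla^{m+1}u(z)|\,|dz|\lesssim\sum_{W\cap\Gamma\ne\emptyset}\min\Big\{1,\frac{\ell(Q)}{\ell(W)}\Big\}^{m+1}\lambda_W .$$
Each $W$ in this sum meets $C_0B_Q$ and satisfies $\operatorname{dist}(x,W)\lesssim\ell(W)$. Averaging over $x$ shows that $E_Q(u)$ satisfies the hypothesis of Lemma 2.3 with $\delta=0$, $p=1$ and $k=m$. Now (iii) follows from (i). ∎

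## 3 A relation between flatness and local smoothness

We write $B_r=B(0,r)$ and $B_r^+=B_r\cap\{x_d>0\}$. In this section $L$ may also be a rescaled or transformed version of our operator. Constants depend on it only through its ellipticity and finitely many derivatives of its coefficients.

### 3.1 Local estimates

Let $G$ be open. We say that $\psi\in H^1(B_r)$ *vanishes off* $G$ if $\eta\psi\in H^1_0(G)$ for all $\eta\in C_c^\infty(B_r)$. For such $\psi$ and fixed $r'<r$,
$$\|\psi|H^1(B_{r'})\|\lesssim\|\psi|L_1(B_r)\|+\|L\psi|H^{-1}(G\cap B_r)\|,\tag{3.1}$$
uniformly in $G$. To see this, test with $\eta^{2k}\psi$ for a cut-off function $\eta$. This bounds $\|\nabla(\eta^k\psi)\|_2$ by $\|\eta^{k-1}\psi\|_2$ and the last term of (3.1). Moreover,
$$\|\eta^{k-1}\psi\|_2\le\|\eta^k\psi\|_q^{1-1/k}\|\psi\|_1^{1/k},\qquad q=\frac{2(k-1)}{k-2}.$$
For large $k$ the first factor is absorbed by the inequalities of Sobolev and Young.

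We combine (3.1) with the classical $W^2_q$ and Schauder estimates [GT, Chs. 6, 8, 9]. Let $v\in H^1(B_r^+)$ have trace $p$ on $\{x_d=0\}$. Then
$$\|v|C^1(B_{r'}^+)\|\lesssim\|v|L_1(B_r^+)\|+\|Lv|L_\infty(B_r^+)\|\qquad\text{if }p=0,\tag{3.2}$$
$$\|v|C^{m+1}(B_{r'}^+)\|\lesssim\|v|L_1(B_r^+)\|+\|Lv|C^m(B_r^+)\|+\|p|C^{m+2}\|.\tag{3.3}$$

**Lemma 3.1.** Let $n\in\mathbb N$, $R\in\mathcal P_n$, and let $B$ be a ball of radius $r\lesssim1$.

(i) Rescale $B$ to $B_{10}$, and suppose that $Lu=R$ on a ball $B^\circ\subset B_{10}$ of radius $\sim1$. Then every $P\in\mathcal P_m$ satisfies
$$\|R-LP|C^m(B_{10})\|\lesssim\|u-P|L_1(B^\circ)\|+r^n\|P|L_\infty(B_{10})\|.$$

(ii) If $Lu=R$ in $B$, then in the original variables
$$r^{m+1}\sup_{\frac12B}|\nabla^{m+1}u|\lesssim\min_{P\in\mathcal P_m}\operatorname{av}_B|u-P|+r^n\operatorname{av}_B|u|.$$

*Proof.* The rescaled coefficients differ from their Taylor polynomials of degree $n-1$ by $O(r^n)$ in $C^{m+1}(B_{10})$. Hence $R-LP$ is a polynomial of bounded degree, up to an error $O(r^n\|P\|_\infty)$ in $C^m$. For $\eta\in C_c^\infty(B^\circ)$ we have $\int(R-LP)\eta=\int(u-P)L\eta$. Equivalence of norms on polynomials gives (i). For (ii), take the minimizing $P$ and apply (i) and the interior version of (3.3) to $u-P$. ∎

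### 3.2 Comparison with a half-space

Changing a domain on a set of measure $\varepsilon$ typically changes the solution by $\varepsilon^{1/2}$ in energy. We need an estimate that is linear in $\varepsilon$. We obtain it in $L_1$ by applying a duality argument of Aubin–Nitsche type twice.

**Lemma 3.2.** Let $G\subset B_8$ be open, and suppose that $|B(y,r)\setminus G|\ge cr^d$ whenever $y\notin G$ and $B(y,r)\subset B_8$. Let $u\in H^1(B_8)$ vanish off $G$ and solve $Lu=f$ in $G$, where $f\in L_\infty(B_8)$. Put
$$\varepsilon=|G\triangle B_8^+|,\qquad M=\|u|H^1(B_8)\|+\|f|L_\infty(B_8)\|.$$
Then there is $v\in H^1(B_1)$ with $Lv=f$ in $B_1^+$, $v=0$ for $x_d<0$, and
$$\|u-v|L_1(B_1)\|\lesssim\varepsilon M .$$

*Proof.* **Step 1:** For $x_d>0$ define
$$\chi(x)=\min\{1,\,8\operatorname{dist}(x,\mathbb R^d\setminus G)/x_d\},$$
and put $\chi=1$ elsewhere. We have $|\nabla\chi|\le9/x_d$ for $x_d>0$. Hence multiplication by $\chi$ is bounded on Lipschitz functions that vanish for $x_d\le0$, and the products are zero outside $G$.

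Suppose that $x\in B_6^+$ and $\chi(x)<1$. Then there is $y\notin G$ with $B(y,x_d/8)\subset B(x,x_d/4)\subset B_8^+$. So the Hardy–Littlewood maximal function of the indicator of $B_8^+\setminus G$ is $\gtrsim1$ at $x$. By the weak $(1,1)$ inequality, the set
$$S=\{x\in B_6^+:\chi(x)<1\}\cup(G\setminus B_8^+)$$
has measure $\lesssim\varepsilon$. Integration along vertical lines also gives
$$\int_{x_d=0}|\varphi|\le\int_{G\setminus B_8^+}|\partial_d\varphi|,\qquad\varphi\in H^1_0(G).\tag{3.4}$$

**Step 2:** Fix a smooth domain $U$ with $B_5^+\subset U\subset B_6^+$, and let $\zeta\in C_c^\infty(B_5)$. The functional
$$\mathcal R(\varphi)=\int(A\nabla u\cdot\nabla\varphi-f\varphi)$$
vanishes on $H^1_0(G)$. Define $h\in\zeta u+H^1_0(U)$ by
$$\int_UA\nabla h\cdot\nabla\varphi=\mathcal R(\zeta\varphi),\qquad\varphi\in H^1_0(U).$$
Put $v=u-h$ on $U$ and $v=0$ for $x_d<0$. If $\zeta=1$ on $B_r$, then $v\in H^1(B_r)$ and $Lv=f$ in $B_r^+$.

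Given $\phi\in C_c^\infty(U)$ with $|\phi|\le1$, solve $L\varphi=\phi$ in $H^1_0(U)$. Then $\|\varphi|C^1(\overline U)\|\lesssim1$ and $\chi\zeta\varphi\in H^1_0(G)$. With $\mathbf n$ the outer normal, Green's formula yields
$$\int_Uh\phi=\mathcal R\big((1-\chi)\zeta\varphi\big)-\int_{x_d=0}\zeta u\;\mathbf n\cdot A\nabla\varphi .$$
Using Step 1, and (3.4) for $\zeta u$, we conclude that
$$\|u-v|L_1(B_r)\|\lesssim\int_{S\cap\operatorname{supp}\zeta}(|u|+|\nabla u|+|f|).\tag{3.5}$$

**Step 3:** First take $r=4$. By the Cauchy–Schwarz inequality, the right-hand side of (3.5) is $\lesssim\varepsilon^{1/2}M$. By (3.2), $v$ is Lipschitz on $B_3$ with norm $\lesssim M$. Hence $\|(1-\chi)v|H^1(B_3)\|\lesssim\varepsilon^{1/2}M$.

For $\varphi\in C_c^\infty(G\cap B_3)$, integration by parts and (3.4) give
$$\Big|\int A\nabla(u-v)\cdot\nabla\varphi\Big|\lesssim M\int_{G\setminus B_8^+}|\varphi|+M\int_{x_d=0}|\varphi|\lesssim\varepsilon^{1/2}M\|\varphi|H^1\|.$$
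The function $\psi=u-\chi v$ vanishes off $G$, so (3.1) shows that $\|\psi|H^1(B_2)\|\lesssim\varepsilon^{1/2}M$. Since $u=\psi+\chi v$, and $\chi v$ has Lipschitz norm $\lesssim M$,
$$\int_{S\cap B_2}(|u|+|\nabla u|)\lesssim|S|^{1/2}\varepsilon^{1/2}M+|S|M\lesssim\varepsilon M .$$
Now repeat Step 2 with $r=1$ and $\operatorname{supp}\zeta\subset B_2$. By (3.5), the new function $v$ has the required properties. ∎

### 3.3 Decay of the oscillation

Suppose that $\Phi\in\mathcal P_m$ satisfies $|\nabla\Phi-e_d|\le1/10$ on $B_{10}$ and has a zero $z\in B_{0.05}$. Writing $x=(x',x_d)$, we straighten its zero set by
$$X(x)=(x'-z',\Phi(x)).\tag{3.6}$$
Since $\|DX-I\|\le1/10$, this is a diffeomorphism with $X(B_9)\supset B_8$ and $X(B_{0.02})\subset B_{1/8}$. The derivatives of $X$ and $X^{-1}$ of each order are bounded independently of $\Phi$.

The next lemma is a Bernstein inequality of the kind studied in [FN]. Its proof uses the Bautin ideal method, see [FY].

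**Lemma 3.3.** For $P\in\mathcal P_m$, let $p(y')=P(X^{-1}(y',0))$ on $V=\{|y'|<1/2\}$. Then, uniformly in $\Phi$ and $P$,
$$\|p|C^{m+2}(\overline V)\|\lesssim\|p\|_*:=\sup\Big\{\Big|\int p\eta\Big|:\eta\in C_c^\infty(V),\ \|\eta|C^2\|\le1\Big\}.$$

*Proof.* Normalize $P$ to have norm one. By the chain rule, each derivative $\partial^\mu p(y')$ is a universal polynomial $c_\mu$ in finitely many bounded quantities. These are the derivatives of $P$ and the quotients of the derivatives of $\Phi$ by $\partial_d\Phi$, all evaluated at $X^{-1}(y',0)$.

By Hilbert's basis theorem there is $k=k(d,m)\ge m+2$ such that the $c_\mu$ with $|\mu|\le k$ generate the ideal generated by all $c_\mu$. Hence $\|p|C^{k+1}(\overline V)\|\le C\|p|C^k(\overline V)\|$. Ehrling's lemma gives $\|p|C^k\|\le\delta\|p|C^{k+1}\|+C_\delta\|p\|_*$ for every $\delta>0$. Choose $\delta=1/(2C)$. ∎

**Proposition 3.4.** Let $n\in\mathbb N$, $Q\in\mathcal Q$ and $u\in H^1_0(D)$, and suppose that $Lu=R\in\mathcal P_n$ in $D\cap B_Q$. If $Q'\in\mathcal Q$, $Q'\subset Q$ and $\theta=\ell(Q')/\ell(Q)\le2^{-10}$, then
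$$E_{Q'}(u)\le C\theta^{m+1}E_Q(u)+C\theta^{-d}\big(\beta_Q+\ell(Q)^n\big)u_Q,$$
with $C$ independent of $u$, $R$, $Q$ and $Q'$.

*Proof.* **Step 1:** Rescale $B_Q$ to $B_{10}$, so that $B_{Q'}\subset B_{0.02}$. If $B_{0.04}\subset D$, use Lemma 3.1(ii) and Taylor's formula. If $\beta_Q$ exceeds a fixed small constant, use $E_{Q'}(u)\le\theta^{-d}u_Q$.

In the remaining case, let $\Phi$ realize $\beta_Q$. By thickness, both $D$ and its complement occupy a fixed portion of $B_{0.05}$. Since $\beta_Q$ is small, $\Phi$ is nonconstant and has a zero there. After a rotation and a normalization of $\Phi$, we can use (3.6). We put a tilde on functions written in the new coordinates. The transformed operator $\tilde L$ is of the same type as $L$, and it maps $\tilde g$ to $(Lg/\partial_d\Phi)\circ X^{-1}$.

Let $P$ realize $E_Q(u)$, and put
$$\delta=E_Q(u)+(\beta_Q+\ell(Q)^n)u_Q\lesssim u_Q .$$
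Thickness gives $\|P|L_\infty(B_{10})\|\lesssim u_Q$. Lemma 3.1(i), applied to $0$ and to $P$, gives $\|R\|_\infty\lesssim u_Q$ and $\|R-LP|C^m\|\lesssim\delta$. By (3.1), $\|u|H^1(B_9)\|\lesssim u_Q$.

**Step 2:** Apply Lemma 3.2 to $\tilde u$ and $G=X(D\cap B_{10})\cap B_8$. It provides $v$ with $\|\tilde u-v|L_1(B_1)\|\lesssim\beta_Qu_Q$. The function $h=v-\tilde P$ has trace $-p$, with $p$ as in Lemma 3.3. Since $|B_1^+\setminus G|\lesssim\beta_Q$,
$$\|h|L_1(B_1^+)\|+\|\tilde Lh|C^m(B_1^+)\|\lesssim\delta .$$
Fix $\eta_0\in C_c^\infty(-\frac12,\frac12)$ with $\eta_0(0)=1$. For $\eta\in C_c^\infty(V)$, the function
$$\varphi(y)=y_d\,\eta_0(y_d)\,\eta(y')/\tilde A_{dd}(y',0)$$
vanishes on $\{y_d=0\}$ and has inner conormal derivative $\eta$ there. Green's second identity gives
$$\Big|\int p\eta\Big|=\Big|\int_{B_1^+}(h\,\tilde L\varphi-\varphi\,\tilde Lh)\Big|\lesssim\delta\,\|\eta|C^2\|.$$
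Lemma 3.3 and (3.3) now yield $\|h|C^{m+1}(B_{1/4}^+)\|\lesssim\delta$.

**Step 3:** Extend $h$ to $B_{1/8}$ with a comparable $C^{m+1}$ norm, and put $g=P+h\circ X$ on $B_{0.02}$. Then $|\nabla^{m+1}g|\lesssim\delta$ and $|g|\lesssim u_Q$. Where $\Phi>0$ we have $g=v\circ X$. The rest of $D\cap B_{0.02}$ has measure $\lesssim\beta_Q$, and $v\circ X=0$ there. Therefore
$$\|u-g|L_1(D\cap B_{0.02})\|\lesssim\beta_Qu_Q .$$
Approximating $g$ on $B_{Q'}$ by a Taylor polynomial, we get $E_{Q'}(u)\lesssim\theta^{m+1}\delta+\theta^{-d}\beta_Qu_Q$. ∎

## 4 A characterization of Besov regularity

### 4.1 The direct estimate

**Theorem 4.1.** Let $\sigma_\tau<s<m+1$, $t\ge s$ and $t>1+d(\frac1\tau-\frac12)_+$. Then every $u\in H^1_0(D)$ satisfies
$$\|u|B^s_{\tau,\tau}(D)\|\lesssim\|Lu|B^{t-2}_{\tau,\tau}(D)\|+\|(\beta_Qu_Q)|b^s_\tau\|.$$

*Proof.* **Step 1:** Let $M<\infty$ be the first term on the right. By the lifting property, $Lu=(1-\Delta)g$ in $D$ for some $g$ with $\|g|B^t_{\tau,\tau}(\mathbb R^d)\|\lesssim M$. This space embeds locally into $H^1$, so the energy estimate gives $\|u|L_1(D)\|\lesssim M$.

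Fix an integer $n>t+d$, and put $O_Q=\operatorname{osc}^{n,2}_Q(g)$. By Proposition 2.4(ii) and the bound $u_Q\lesssim\ell(Q)^{-d}M$, the sequence $O_Q+\ell(Q)^nu_Q$ has quasi-norm $\lesssim M$ in $b^s_\tau$.

Given $Q$, let $P$ realize $O_Q$, and solve $Lv=(1-\Delta)(g-P)$ in $H^1_0(D\cap B_Q)$. The energy estimate gives $v_Q\lesssim O_Q$. Proposition 3.4 applies to $u-v$, and we obtain
$$E_{Q'}(u)\le C\theta^{m+1}E_Q(u)+C\theta^{-d}\big(\beta_Qu_Q+O_Q+\ell(Q)^nu_Q\big).$$

**Step 2:** We iterate in the manner of Campanato. Put $T_j=\sum_{Q\in\mathcal Q_j}\ell(Q)^{d-s\tau}E_Q(u)^\tau$, and let $U_j$ be the same sum formed with the last bracket. For $\theta=2^{-k}$, each $Q$ has at most $\theta^{-d}$ subcubes $Q'$ of relative size $\theta$. Hence
$$T_{j+k}\le C\theta^{(m+1-s)\tau}T_j+C_\theta U_j .$$
Choose $k\ge10$ so that the first factor is at most $1/2$. Since $T_j\lesssim M^\tau$ for $j<k$, summation gives $\sum_jT_j\lesssim M^\tau+\sum_jU_j$. Proposition 2.4(i) completes the proof. ∎

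### 4.2 The reverse estimate

**Theorem 4.2.** Let $1+\sigma_\tau<s<m+1$ and $u\in H^1_0(D)$. Assume either that $s<2+1/\tau$, or that $u=w$ and $s<2+2/\tau$. Then
$$\|(\beta_Qu_Q)|b^s_\tau\|\lesssim\|u|B^s_{\tau,\tau}(D)\|.$$

Let $g\in B^s_{\tau,\tau}(\mathbb R^d)$ be an extension of $u$. It belongs locally to $W^1_1$. We compare
$$N_Q=\operatorname{osc}_Q^{m,1}(g)\quad\text{and}\quad F_Q=F_Q(g)=\inf\{\|g-\Phi\|_{Q,1}:\Phi\text{ admissible on }B_Q\}.$$
The first lemma shows that $F_Q$ controls the geometry. The second shows that cubes on which $F_Q$ is much larger than $N_Q$ contribute little to the sum.

**Lemma 4.3.** If $Q',Q\in\mathcal B$, $Q'\subset Q$ and $\ell(Q')=\ell(Q)/16$, then $\beta_{Q'}u_{Q'}\lesssim F_Q$.

*Proof.* **Step 1:** Rescale $B_Q$ to $B_{10}$, so that $B_{Q'}\subset B_1$. Let $\Phi$ be admissible with vector $\omega$, and put $h=g-\Phi$ and $\eta=\|h|W^1_1(B_{10})\|$. By (2.1), $u_{Q'}\lesssim|\omega|+\eta$. This settles the case $|\omega|\le\eta$. Otherwise we rotate and normalize so that $\omega=e_d$, and it remains to prove $\beta_{Q'}\lesssim\eta$.

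Use the coordinates $y=(x',\Phi(x)-\Phi(0))$. Their range contains the closure of $Y=\{|y'|<2,\ |y_d|<6\}$, and $B_1$ is mapped into $B_2$. On almost every line parallel to a coordinate axis, $u$ and $g$ are absolutely continuous, $u=0$ outside $D$, and $g=u$ in $D$. Consequently,
$$|h|=|\Phi|\ \text{ at every relative boundary point of }D\text{ on such a line.}\tag{4.1}$$

**Step 2:** Let $T\subset Y$ be a fixed cylinder on which $|\Phi|\ge1$. By (4.1), the function $\chi=\mathbf 1_D\,(1-|h|)_+$ is absolutely continuous on almost all these lines in $T$, with $|\nabla\chi|\le|\nabla h|$. Also $|\chi-\mathbf 1_D|\le|h|$. Poincaré's inequality for $\chi$ gives
$$\min\{|T\cap D|,\,|T\setminus D|\}\lesssim\eta .\tag{4.2}$$
If $|\Phi(0)|\ge3$, take $T=Y\cap\{|y_d|<2\}$. A constant polynomial then shows that $\beta_{Q'}\lesssim\eta$.

If $|\Phi(0)|<3$, apply (4.2) to $T_\pm=Y\cap\{\pm y_d>5\}$. The function $t(y')=\sup_{|y_d|<6}|h(y',y_d)|$ has integral $\lesssim\eta$. If $t(y')<1$, then by (4.1) each of the two segments $\{\pm\Phi>t(y')\}$ above $y'$ lies either in $D$ or in its complement. These segments cross $T_+$ and $T_-$, respectively.

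Thus, up to measure $O(\eta)$, each of the sets $Y\cap\{\pm\Phi>0\}$ lies in $D$ or in its complement. One of the admissible polynomials $\pm\Phi$, $\pm1$ shows that $\beta_{Q'}\lesssim\eta$. ∎

**Lemma 4.4.** Put $a_Q=\ell(Q)^{d-s\tau}F_Q^\tau$. Under the hypotheses of Theorem 4.2 there is $k_0\in\mathbb N$, independent of $u$ and $g$, with the following property. Every $Q\in\mathcal B$ with $\ell(Q)\le2^{-k_0}$ and $F_Q>k_0N_Q$ has a partition $\mathcal S(Q)$ into dyadic cubes, between $1$ and $k_0$ generations below $Q$, such that
$$\sum_{Q'\in\mathcal S(Q)\cap\mathcal B}a_{Q'}\le\tfrac12a_Q .$$

*Proof.* **Step 1:** Suppose that for each $\nu\in\mathbb N$ the choice $k_0=\nu$ fails for some $u_\nu$, $g_\nu$ and some cube. Rescale this cube to $Q=[0,1)^d$, write $B=B_Q$, and let $D_\nu$ be the rescaled domain. Normalize $F_Q(g_\nu)=1$. There are $P_\nu\in\mathcal P_m$ and admissible $\Phi_\nu$, with vectors $\omega_\nu$, such that
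$$\|g_\nu-P_\nu\|_{Q,1}\le1/\nu,\qquad\|P_\nu-\Phi_\nu\|_{Q,1}\le3 .$$
The set $Z_\nu=\partial D_\nu\cap\frac34\overline B$ is nonempty. Otherwise no child of $Q$ would be a boundary cube, and the children would form a suitable partition.

Suppose that $|\omega_\nu|\to\infty$ along a subsequence. Then eventually $|\nabla P_\nu|\ge|\omega_\nu|/2$ and $|\nabla^2P_\nu|\lesssim|\omega_\nu|$ on $B$. So $P_\nu$ is admissible on $B_{Q'}$ for all subcubes $Q'$ of one fixed generation, and $F_{Q'}(g_\nu)\to0$ for these. This contradicts the choice of the counterexamples.

Hence $\nabla P_\nu$ is bounded. By (2.1), $u_\nu$ is bounded in $L_1(B)$, and by thickness so is $P_\nu$. Passing to a subsequence, we have $g_\nu\to P\in\mathcal P_m$ in $W^1_1(B)$ and $Z_\nu\to Z$ in the Hausdorff metric. Since $F_Q(P)=1$, we have $P\ne0$.

Let $z_\nu\in Z_\nu$ tend to $z$, and let $0<r<1$. By (2.1),
$$\int_{D_\nu\cap B(z_\nu,r)}|P|\lesssim r^{d+1}+o(1).$$
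Thickness gives $|P(z)|\lesssim r$. Thus $P=0$ on $Z$.

**Step 2:** Put $\Sigma=\{z\in Z:\nabla P(z)=0\}$ and $q=d-(s-2)\tau$. We claim that the Hausdorff measure $\mathcal H^q(\Sigma)$ is zero. If $s<2+1/\tau$, then $q>d-1$, and the claim follows from $\Sigma\subset\{P=0\}$.

If $u=w$, then $q>d-2$, and we adapt the classical argument for singular zeros of harmonic functions. We may assume that the rescaled coefficients converge uniformly on $B$ to a constant matrix $A_0$, with operator $L_0$. For $z\in Z$ and $0<r<1$, some ball of radius $\gtrsim r$ in $B(z,2r)$ lies in infinitely many $D_\nu$. On this ball $g_\nu\ge0$, and $g_\nu$ solves the rescaled equation with a positive constant right-hand side. So $P\ge0$ there, and the polynomial $L_0P$ is a nonnegative constant.

Let $z\in\Sigma$, and let $H$ be the lowest nonzero homogeneous part of $P(z+\cdot)$. Its degree $k$ is at least two. Letting $r\to0$ shows that $H\ge0$ on some ball. Suppose that $H=c(\omega\cdot x)^k$. Then
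$$L_0H=-ck(k-1)(A_0\omega\cdot\omega)(\omega\cdot x)^{k-2}$$
is the homogeneous part of degree $k-2$ of $L_0P$. This forces $k=2$ and $c<0$, which is incompatible with $H\ge0$ on a ball.

Thus $H$ is not a function of a single linear form. Consequently, two of the linear forms $\partial^\mu H$ with $|\mu|=k-1$ are independent. So $z$ belongs to one of the finitely many sets
$$\{\partial^\mu P=\partial^{\mu'}P=0,\ \ \nabla\partial^\mu P\text{ and }\nabla\partial^{\mu'}P\text{ are independent}\}.$$
These are manifolds of dimension $d-2$, which proves the claim.

**Step 3:** Cover $\Sigma\cap\overline Q$ by finitely many open balls $B(z_i,r_i)$ with $z_i\in\Sigma$, $r_i<1/4$ and $\sum r_i^q$ small. Take the dyadic subcubes of $Q$ that meet $B(z_i,r_i)$ and have side in $(r_i,2r_i]$, and keep the maximal ones. For these cubes, $F_{Q'}(P)\le\|P\|_{Q',1}\lesssim\ell(Q')^2$. We can therefore arrange that their sum satisfies
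$$\sum_{Q'}\ell(Q')^{d-s\tau}F_{Q'}(P)^\tau\le\tfrac14 .$$

The closure of the rest of $Q$ is compact and misses $\Sigma$. Each of its points has a neighbourhood that misses $Z$ or on which $P$ is admissible. Divide this rest into finitely many proper dyadic subcubes $Q'$, so small that either $\overline{B_{Q'}}\cap Z=\emptyset$ or $F_{Q'}(P)=0$. In the first case $Q'$ is not a boundary cube of $D_\nu$ for large $\nu$.

We have constructed one finite partition of $Q$, and $F_{Q'}(g_\nu)\to F_{Q'}(P)$ for each of its members. For large $\nu$ this partition has the required property, a contradiction. ∎

**Proof of Theorem 4.2.** Put $c_Q=\ell(Q)^{d-s\tau}N_Q^\tau$. Admissibility passes to smaller balls, so $a_{Q'}\lesssim a_Q$ if $Q'$ is at most $k_0$ generations below $Q$. If $F_Q\le k_0N_Q$, let $\mathcal S(Q)$ consist of the children of $Q$. Then every $Q\in\mathcal B$ with $\ell(Q)\le2^{-k_0}$ satisfies
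$$\sum_{Q'\in\mathcal S(Q)\cap\mathcal B}a_{Q'}\le\tfrac12a_Q+Cc_Q .$$
Put $\mathcal G_0=\mathcal B\cap\mathcal Q_{k_0}$ and $\mathcal G_{i+1}=\bigcup_{Q\in\mathcal G_i}(\mathcal S(Q)\cap\mathcal B)$. These families are finite and pairwise disjoint. Summing the last inequality gives
$$\sum_i\sum_{Q\in\mathcal G_i}a_Q\lesssim\sum_{Q\in\mathcal G_0}a_Q+\sum_{Q\in\mathcal Q}c_Q .$$
Each boundary cube of side at most $2^{-k_0}$ lies at most $k_0$ generations below a cube of some $\mathcal G_i$. The finitely many cubes of side at least $2^{-k_0}$ are controlled by the local $W^1_1$ norm of $g$. By Proposition 2.4(ii),
$$\sum_{Q\in\mathcal B}a_Q\lesssim\|g|B^s_{\tau,\tau}(\mathbb R^d)\|^\tau .$$
Apply Lemma 4.3, use $u_Q\lesssim\|u|L_1(D)\|$ on the first four levels, and take the infimum over $g$. ∎

Together, the two estimates give the characterization.

**Theorem 4.5.** Let $D$ be thick, $0<\tau<\infty$ and $s<m+1$.

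(i) If $1+\sigma_\tau<s<2+2/\tau$, the following are equivalent:

- the solution of (1.1) belongs to $B^s_{\tau,\tau}(D)$ for every $f\in C^\infty(\mathbb R^d)$;
- $w\in B^s_{\tau,\tau}(D)$;
- $\sum_{Q\in\mathcal Q}\ell(Q)^{d-s\tau}(\beta_Qw_Q)^\tau<\infty$.

(ii) If $1+d(\frac1\tau-\frac12)_+<s<2+1/\tau$, then for all $u\in H^1_0(D)$
$$\|u|B^s_{\tau,\tau}(D)\|\sim\|Lu|B^{s-2}_{\tau,\tau}(D)\|+\|(\beta_Qu_Q)|b^s_\tau\|.$$

*Proof.* Combine Theorems 4.1 and 4.2. In (i), use $u_Q\lesssim w_Q$ from (2.2). In (ii), use the boundedness of $L:B^s_{\tau,\tau}\to B^{s-2}_{\tau,\tau}$. ∎

**Remark 4.6.** In the scale (1.2), the condition $s<2+2/\tau$ reads $(d-2)\alpha<2$. It cannot be relaxed. Let $L=-\Delta$ and
$$q(x)=1-\frac{x_d}2+\frac1{10d}\Big(\frac{d-1}3x_d^2-|x'|^2\Big),\qquad D=\{0<x_d<3,\ q>0\}.$$
This is a Lipschitz domain with an edge along $\{x_d=0,\ |x'|^2=10d\}$. Its torsion function is the polynomial $x_dq$, which belongs to every Besov space on $D$. At level $j$, about $2^{j(d-2)}$ cubes meet the edge, and for large $j$ they satisfy $\beta_Q\gtrsim1$ and $w_Q\gtrsim2^{-2j}$. So the series in (i) diverges for $s\ge2+2/\tau$.

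## 5 Convergence rates

### 5.1 The optimal rate

Fix $0<\kappa\le1/(2\sqrt d)$. A *mesh* is a finite family $\mathcal T$ of disjoint bounded open convex cells that covers $D$ up to a null set, such that each cell $K$ contains a ball of radius $\kappa\operatorname{diam}K$. We put
$$\mathcal E_N(u)=\inf_{\#\mathcal T\le N}\Big(\sum_{K\in\mathcal T}\min_{P\in\mathcal P_m}\|\nabla(u-P)|L_2(K\cap D)\|^2\Big)^{1/2}.$$
No continuity, grading or boundary condition is imposed. A lower bound for $\mathcal E_N$ therefore applies to every method of degree $m$ on such meshes, fitted or unfitted. Upper bounds concern best approximation; we do not analyse a particular solver.

**Theorem 5.1.** Let $D$ be a bounded NTA domain and $0<\alpha\le\min\{\frac md,\frac2{d-2}\}$, where $\frac20=\infty$. The following are equivalent.

(a) For every $f\in C^\infty(\mathbb R^d)$ and every $\alpha'<\alpha$, the solution of (1.1) satisfies $\mathcal E_N(u)=O(N^{-\alpha'})$.

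(b) $\mathcal E_N(w)=O(N^{-\alpha'})$ for every $\alpha'<\alpha$.

(c) $\big(\ell(Q)^{d/2-1}\beta_Qw_Q\big)_{Q\in\mathcal Q}\in\ell_\tau$ whenever $\frac1\tau<\alpha+\frac12$.

The implication (c)⇒(a) holds for all thick domains and all $\alpha\le m/d$.

*Proof.* Clearly (a) implies (b).

**Step 1:** Assume (c). Let $0<\alpha'<\alpha$ and $1/\tau=\alpha'+1/2$. The sequence $\xi$ from (1.3) lies in $\ell_{\tau_0}$ for some $\tau_0<\tau$, and $\xi_Q\lesssim\ell(Q)^\gamma$ by (2.2). Hence $(\ell(Q)^{-\varepsilon}\xi_Q)\in\ell_\tau$ for small $\varepsilon>0$.

By Theorem 4.1 and (2.2), $u$ has an extension $g\in B^s_{\tau,\tau}(\mathbb R^d)$ with $s=1+d\alpha'+\varepsilon<m+1$. By Proposition 2.4(ii), the numbers
$$z_Q=\min_{P\in\mathcal P_m}\|\nabla(g-P)|L_2(Q)\|\lesssim\ell(Q)^{d/2-1}\operatorname{osc}^{m,2}_Q(g)$$
belong to $\ell_\tau$.

As in [BS], fix $0<\eta<1$, start with the unit cubes, and subdivide every cube that meets $D$ and has $z_Q>\eta$. The process ends with $O(\eta^{-\tau})$ cubes meeting $D$. The error is $O(\eta^{1-\tau/2})=O(\eta^{\tau\alpha'})$, which proves (a).

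**Step 2:** Now assume (b), and put $h=|\nabla^{m+1}w|$. We first bound $h$ by the local error of an arbitrary mesh. Fix an integer $n>m+1+d(\alpha+\frac12)$. Lemma 3.1(ii) and the Bramble–Hilbert lemma give
$$h(x)\lesssim\operatorname{av}_{B(x,r)}h+r^{n-m-1}\qquad\text{if }B(x,r)\subset D.$$
For $0<q<1$ and $W\in\mathcal W$ of side $\ell$, this improves to
$$\sup_Wh\lesssim(\operatorname{av}_{B_W}h^q)^{1/q}+\ell^{n-m-1}.\tag{5.1}$$
Indeed, let $t(x)$ be the distance to the boundary of $\frac12B_W$, and let $S=\sup_{\frac12B_W}(t/\ell)^{d/q}h<\infty$. The choice $r=t(x)/2$ gives $S\lesssim S^{1-q}\operatorname{av}_{B_W}h^q+\ell^{n-m-1}$, and (5.1) follows.

Let $\mathcal T$ be a mesh with at most $N$ cells, with minimizing polynomials $P_K$. Put $e=|\nabla(w-P_K)|$ on $K\cap D$. Fix $\ell=2^{-j}$, and call a Whitney cube $W$ of side $\ell$ *exceptional* if $B_W$ meets a cell of diameter at most $\ell$. At most $CN$ cubes of this level are exceptional.

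Let $W$ be nonexceptional. By convexity, each cell meeting $B_W$ contains a ball of radius $\kappa\ell$ inside $2B_W$. So boundedly many cells meet $B_W$. For $x\in K\cap B_W$, let $\delta(x)$ be the distance to the boundary of the convex set $K\cap B_W$. Then $|\{\delta<t\ell\}|\lesssim t\ell^d$ for $t>0$, and hence
$$\operatorname{av}_{B_W}(\ell/\delta)^{1/2}\lesssim1 .$$
Lemma 3.1(ii) and Poincaré's inequality on $B(x,\delta(x))$ give
$$\delta(x)^mh(x)\lesssim\mathcal M(e\mathbf 1_{B_W})(x)+\ell^{n-1},$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. Apply (5.1) with $1/q=1/2+2m$, then Hölder's inequality to $h=(\delta^mh)\,\delta^{-m}$, and then the $L_2$ bound for $\mathcal M$. The result is
$$y_W:=\ell^{m+d/2}\sup_Wh\le C\|e|L_2(B_W)\|+C\ell^n,\tag{5.2}$$
with $C$ independent of the mesh and of $j$.

**Step 3:** Put $y'_W=(y_W-C\ell(W)^n)_+$. At a fixed level the balls $B_W$ have bounded overlap. Choose a nearly optimal mesh. By (5.2), after $O(N)$ terms of level $j$ are deleted, the remaining $y'_W$ of that level have square sum $\lesssim\mathcal E_N(w)^2$. Moreover, $y_W\lesssim\ell(W)^\gamma$ by Lemma 3.1(ii) and (2.2). For every $0<\alpha''<\alpha$, the $k$-th largest $y'_W$ of level $j$ is therefore
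$$\lesssim\min\{k^{-\alpha''-1/2},\,2^{-j\gamma}\}.$$
Let $0<\alpha'<\alpha''$ and $1/\tau=\alpha'+1/2$. The $\tau$-th powers of these bounds are summable over $j$ and $k$. By the choice of $n$, also $(\ell(W)^n)\in\ell_\tau$. Thus $(y_W)\in\ell_\tau$.

Proposition 2.4(iii) now gives $w\in B^s_{\tau,\tau}(D)$ with $s=1+d\alpha'$. We have $1+\sigma_\tau<s<\min\{m+1,2+2/\tau\}$, so Theorem 4.2 yields $\xi\in\ell_\tau$. Since $\alpha'<\alpha$ was arbitrary, (c) holds. ∎

### 5.2 Consequences

The following two bounds use no information about the dimension of $\partial D$.

**Lemma 5.2.** Let $D$ be thick. For every $p>1$ and all large $j$,
$$\sum_{Q\in\mathcal B}\ell(Q)^{d-2}w_Q^p<\infty,\qquad\sum_{Q\in\mathcal Q_j,\ Q\cap\partial D\ne\emptyset}\ell(Q)^{d-2}w_Q\gtrsim1 .$$

*Proof.* By Jensen's inequality, the first sum is $\lesssim\int_Dw^p\rho^{-2}$. Thick domains admit Hardy's inequality $\int_D\varphi^2\rho^{-2}\lesssim\int_D|\nabla\varphi|^2$ for $\varphi\in H^1_0(D)$, see [An]. Apply it to $\varphi=(w+\delta)^{p/2}-\delta^{p/2}$ with $0<\delta<1$. Testing $Lw=1$ with $(w+\delta)^{p-1}-\delta^{p-1}$ bounds $\int|\nabla\varphi|^2$ uniformly in $\delta$. Fatou's lemma gives the first assertion.

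For the second, let $\ell=2^{-j}$. Choose $0\le\zeta\in C_c^\infty(D)$ with $\zeta=1$ at the points of $D$ where $\rho\ge\ell$, and with $|L\zeta|\lesssim\ell^{-2}$. Then
$$1\lesssim\int\zeta=\int wL\zeta\lesssim\ell^{-2}\int_{\rho\le\ell}w,$$
and the balls $B_Q$ in the second sum cover $\{\rho\le\ell\}$. ∎

**Corollary 5.3.** On every thick planar domain, solutions with smooth data satisfy $\mathcal E_N(u)=O(N^{-\alpha})$ for all $\alpha<1/2$, already for $m=1$. On the von Koch snowflake, $\mathcal E_N(w)=O(N^{-\alpha})$ fails for every $\alpha>1/2$ and every $m$.

*Proof.* For $d=2$, Lemma 5.2 gives $\xi\in\ell_\tau$ for all $\tau>1$. The first assertion follows from Theorem 5.1.

For the snowflake we may assume $m\ge2$, since $\mathcal E_N$ decreases with $m$. If $Q$ meets $\partial D$, then $B_Q$ contains a ball of comparable radius in which $D$ is a similar copy of $D\cap B^*$. Here $B^*$ is one fixed ball centred on $\partial D$. The flatness number of $B^*$ is positive: otherwise thickness would force $\partial D\cap B^*$ to lie on a smooth curve. Hence $\beta_Q\gtrsim1$ for these cubes. By Lemma 5.2, $\xi\notin\ell_1$, and Theorem 5.1 excludes all $\alpha>1/2$. ∎

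Thus, on thick planar domains, piecewise linear approximation keeps the exponent it has on smooth domains, however large the dimension of the boundary. On the snowflake, higher degrees do not improve this exponent.

**Corollary 5.4.** Let $D$ be thick and $w\in H^{1+t}(D)=B^{1+t}_{2,2}(D)$ for some $0<t<1$. Then solutions with smooth data satisfy $\mathcal E_N(u)=O(N^{-\alpha})$ for all
$$\alpha<\frac t{d-2+2t}.$$

*Proof.* Theorem 4.2 and Lemma 5.2 give, for $1<p<2$,
$$\|\xi|\ell_2(\mathcal Q_j)\|\lesssim2^{-jt},\qquad\|\xi|\ell_p(\mathcal Q_j)\|\lesssim2^{j(d-2)(1/p-1/2)} .$$
Let $\alpha>0$ be as stated. Put $1/\tau=\alpha+1/2$ and $\theta=\alpha/(1/p-1/2)$, with $p$ close to one. By Hölder's inequality,
$$\|\xi|\ell_\tau(\mathcal Q_j)\|\lesssim2^{-j(t(1-\theta)-(d-2)\alpha)}.$$
As $p\to1$ we have $\theta\to2\alpha$, so this bound decays geometrically. Since $t/(d-2+2t)\le1/d$, Theorem 5.1 applies. ∎

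This exponent is strictly larger than the exponent $t/d$ that the same Sobolev regularity gives for uniform refinement. For $t=1/2$ it is the exponent $\frac1{2(d-1)}$ of [DD], now without a Lipschitz assumption.

Finally, we return to the polyhedral setting of [HSS]. Here the formula reproduces the value suggested by the classical edge singularities, with a lower bound that holds for all meshes.

**Corollary 5.5.** Let $L=-\Delta$, and let $D\subset\mathbb R^3$ be a Lipschitz polyhedron with largest dihedral angle $\vartheta>\pi/2$. If $m>3\pi/\vartheta$, then $\alpha^*=\pi/\vartheta$.

*Proof.* Put $\lambda=\pi/\vartheta<2$, and let $r$ and $R$ denote the distances to the edges and to the vertices. We have $\beta_Q=0$ unless $Q$ lies within $C\ell(Q)$ of an edge.

The local edge estimate [MR], applied to the bounded function $w$ on balls of radius $\sim R$, gives $w\lesssim(r/R)^\mu$ for every $0<\mu<\lambda$. For dyadic $R\ge\ell$, there are $O(R/\ell)$ relevant cubes of side $\ell$ at distance $\sim R$ from the vertices; closer cubes are counted with $R=\ell$. They satisfy $\xi_Q\lesssim R^{1/2}(\ell/R)^{\mu+1/2}$. Hence $\xi\in\ell_\tau$ if $1/\tau<\lambda+1/2$.

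Near an interior point of an edge of angle $\vartheta$, the maximum principle and the boundary Harnack principle [JK82] give $w\gtrsim r^\lambda\sin(\lambda\phi)$, where $\phi$ is the angle around the edge. So for small $\ell$ there are $\gtrsim1/\ell$ cubes of side $\ell$ with $\beta_Q\gtrsim1$ and $\xi_Q\gtrsim\ell^{\lambda+1/2}$. Therefore $\bar\alpha=\lambda$, and Theorem 5.1 gives $\alpha^*=\lambda$. ∎
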